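\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\rainbow}{\stackrel{\mathrm{rbw}}{\longrightarrow}}
\let\eps=\varepsilon
\let\phi=\varphi

\title{Rainbow cliques in randomly perturbed graphs of every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relation $G\rainbow H$ means that no proper edge-colouring of $G$ avoids a rainbow copy of $H$. Aigner-Horev, Danon, Hefetz and Letzter studied the threshold for $G\cup\Gnp\rainbow K_\ell$, where $G$ is an arbitrary $n$-vertex graph of edge-density at least $d$. For $d\le 1/2$ they determined it when $\ell\notin\{6,8\}$, and located it within a factor of $n^{o(1)}$ when $\ell\in\{6,8\}$.

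We determine the threshold for all $d$ and all $\ell$. For $d\le1/2$, the two missing thresholds are exactly $n^{-2/3}$ and $n^{-2/5}$. For larger $d$, infinitely many new exponents appear: if $\frac{r-2}{r-1}<d\le\frac{r-1}{r}$ and $1\le s\le r$, then the threshold for $K_{r+s}$ is $n^{-(3s-1)/(3s-2)}$.
\end{abstract}

\section{Introduction}

Let $\sG_{d,n}$ be the set of graphs on $[n]$ with at least $d\binom n2$ edges, where $d>0$ is fixed. A \emph{randomly perturbed graph} is the union of a \emph{seed} $G\in\sG_{d,n}$ and the binomial random graph $\Gnp$. The model goes back to Bohman, Frieze and Martin~\cite{BFM}. Bohman, Frieze, Krivelevich and Martin~\cite{BFKM} found, for each $d$, how many random edges are needed to create a given clique. Ramsey properties of the model were first considered by Krivelevich, Sudakov and Tetali~\cite{KST}; later work includes~\cite{CFH,DMT,DT,Pow}.

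An edge-coloured graph is \emph{rainbow} if no colour is repeated on it. We write $G\rainbow H$ if each proper edge-colouring of $G$ contains a rainbow copy of $H$. For $G\sim\Gnp$, the study of this \emph{anti-Ramsey} property began with R\"odl and Tuza~\cite{RT}. Kohayakawa, Konstadinidis and Mota~\cite{KKM} showed that it holds asymptotically almost surely (a.a.s.) once $p\ge Cn^{-1/m_2(H)}$. Here $m_2(H)$ is the maximum of $(e(J)-1)/(v(J)-2)$ over subgraphs $J\subseteq H$ with at least three vertices, so that $m_2(K_k)=(k+1)/2$. Matching lower bounds are known for many graphs~\cite{BHHLM,Kup,NPSS}. For cliques, Kohayakawa, Mota, Parczyk and Schnitzer completed the work of Nenadov, Person, \v Skori\'c and Steger~\cite{NPSS} as follows.

\begin{theorem}[\cite{KMPS}]\label{thm:KMPS}
The property $\Gnp\rainbow K_k$ has threshold $n^{-7/15}$ if $k=4$, and $n^{-2/(k+1)}$ if $k\ge5$.
\end{theorem}

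We call $\hat p$ a \emph{threshold} for $\sG_{d,n}\cup\Gnp\rainbow K_\ell$ if two statements hold.
\begin{itemize}
\item The \emph{$1$-statement}: if $p=\omega(\hat p)$, then for every sequence of seeds $G_n\in\sG_{d,n}$, a.a.s.\ $G_n\cup\Gnp\rainbow K_\ell$.
\item The \emph{$0$-statement}: if $p=o(\hat p)$, then for some sequence of seeds this property a.a.s.\ fails.
\end{itemize}
Aigner-Horev, Danon, Hefetz and Letzter proved the following in a pair of papers.

\begin{theorem}[\cite{large,small}]\label{thm:ADHL}
Let $0<d\le1/2$. The threshold for $\sG_{d,n}\cup\Gnp\rainbow K_\ell$ equals $n^{-2}$, $n^{-5/4}$, $n^{-1}$, $n^{-7/15}$ for $\ell=3,4,5,7$, respectively, and $n^{-1/m_2(K_{\lceil\ell/2\rceil})}$ for $\ell\ge9$. For every $\eps>0$, it lies between $n^{-2/3-\eps}$ and $n^{-2/3}$ for $\ell=6$, and between $n^{-2/5-\eps}$ and $n^{-2/5}$ for $\ell=8$.
\end{theorem}

Two problems remain: to close the gaps for $K_6$ and $K_8$, and to treat $d>1/2$. The second is raised in the introduction of~\cite{small}. We know of no subsequent progress on either.

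\subsection{Our results}

We solve both problems. Given $0<d<1$, let $r\ge2$ be the integer satisfying
\begin{equation}\label{eq:r}
\frac{r-2}{r-1}<d\le\frac{r-1}{r}.
\end{equation}
If $\ell\le r$, then every large seed already satisfies $G\rainbow K_\ell$, by the rainbow Tur\'an theorem of Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV}. Our main result covers all other cliques.

\begin{theorem}\label{thm:main}
Let $d$ and $r\ge2$ satisfy~\eqref{eq:r}, and let $\ell>r$. Write $\ell=(k-1)r+s$ with $k\ge2$ and $1\le s\le r$. The threshold for $\sG_{d,n}\cup\Gnp\rainbow K_\ell$ is
\[
\hat p=\begin{cases}
n^{-(3s-1)/(3s-2)}&\text{if }k=2,\\
n^{-1}&\text{if }k=3\text{ and }s=1,\\
n^{-2/3}&\text{if }k=3\text{ and }s\ge2,\\
n^{-7/15}&\text{if }k=4\text{ and }s=1,\\
n^{-2/5}&\text{if }k=4\text{ and }s\ge2,\\
n^{-2/(k+1)}&\text{if }k\ge5.
\end{cases}
\]
\end{theorem}

Taking $r=2$ removes the $\eps$ from Theorem~\ref{thm:ADHL}.

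\begin{corollary}
For $0<d\le1/2$, the thresholds for $\sG_{d,n}\cup\Gnp\rainbow K_6$ and $\sG_{d,n}\cup\Gnp\rainbow K_8$ are $n^{-2/3}$ and $n^{-2/5}$, respectively.
\end{corollary}

If $\ell$ vertices are spread evenly over $r$ parts, then $k$ is the size of a largest part and $s$ is the number of parts of that size. The dependence on $s$ is strongest when $k=2$, where $n^{-2}$ and $n^{-5/4}$ turn out to be the first two terms of an infinite sequence. Table~\ref{table} lists the first few cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
$\ell$&3&4&5&6&7&8&9&10&11&12\\
\hline\hline
$0<d\le\frac12$&2&5/4&1&\textbf{2/3}&7/15&\textbf{2/5}&1/3&1/3&2/7&2/7\\
\hline
$\frac12<d\le\frac23$&--&2&5/4&8/7&1&2/3&2/3&7/15&2/5&2/5\\
\hline
$\frac23<d\le\frac34$&--&--&2&5/4&8/7&11/10&1&2/3&2/3&2/3\\
\hline
\end{tabular}
\caption{The exponent $x$ of the threshold $n^{-x}$. A dash means that no random edges are needed. The first row is Theorem~\ref{thm:ADHL}, which gives the two bold thresholds only up to a factor of $n^{o(1)}$.}
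\label{table}
\end{table}

Besides standard tools, the proof relies on Theorem~\ref{thm:KMPS}, the K{\L}R theorem of~\cite{CGSS}, and one deterministic colouring lemma from~\cite{small}. The last two are stated where they are used.

Section~\ref{sec:prelim} collects our tools. Section~\ref{sec:k2} treats $k=2$. Section~\ref{sec:one} proves a result that gives all remaining $1$-statements. The cases $k=3$, $k=4$ and $k\ge5$ are completed in Sections~\ref{sec:k3}, \ref{sec:k4} and~\ref{sec:k5}. Three facts about $\Gnp$ are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

We write $N_G(X)$ for the set of common neighbours of $X$ in $G$, with $N_G(\emptyset)=V(G)$. The \emph{maximum density} $m(F)$ is the maximum of $e(J)/v(J)$ over non-empty $J\subseteq F$. Throughout, $n$ is large, $R\sim\Gnp$, and $\Gamma:=G\cup R$ for the seed $G$ under discussion.

A pair $(U,W)$ of disjoint vertex sets is \emph{$(\eps,p)$-regular} if the density between $U'$ and $W'$ is within $\eps p$ of the density between $U$ and $W$ whenever $U'\subseteq U$, $W'\subseteq W$, $|U'|\ge\eps|U|$ and $|W'|\ge\eps|W|$. For $p=1$ we say \emph{$\eps$-regular}.

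In every $0$-statement the seed is the Tur\'an graph $T_r(n)$, with parts $V_1,\dots,V_r$. It belongs to $\sG_{d,n}$ by~\eqref{eq:r}. For this seed, all edges of $\Gamma$ inside a part belong to $R$. We always complete a partial proper colouring by giving each uncoloured edge a new colour of its own.

\subsection{Multipartite graphs}

The first lemma contains all that the $1$-statements require of the seed.

\begin{lemma}\label{lem:typical}
Let $r\ge2$, $d>\frac{r-2}{r-1}$, $t\in\mathbb N$ and $0<\beta<1$. There is $\eta>0$ such that every $G\in\sG_{d,n}$ with $n$ large has disjoint vertex sets $V_1,\dots,V_r$ and a family $\T\ni\emptyset$ of subsets of $\bigcup_iV_i$, each of size at most $t$, with the following properties. For $X\in\T$ and $i\in[r]$, put
\[
U_i(X):=(V_i\setminus X)\cap N_G(X\setminus V_i).
\]
Then $|U_i(X)|\ge\eta n$. Moreover, for $1\le b\le t-|X|$, at most a $\beta$-fraction of the $b$-subsets $Y\subseteq U_i(X)$ satisfy $X\cup Y\notin\T$.
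\end{lemma}

\begin{proof}
By the regularity lemma and Tur\'an's theorem (see~\cite{KS}), there is $\delta=\delta(d,r)\in(0,1)$ such that, for every $\eps>0$, the graph $G$ has disjoint sets $V_1,\dots,V_r$ of a common size $m=\Omega_\eps(n)$, every two of which form an $\eps$-regular pair of density at least $2\delta$. Take $\eps:=\beta\delta^t/(2rt)$. Put $W_j(X):=V_j\cap N_G(X\setminus V_j)$, and let $\T$ consist of the sets $X\subseteq\bigcup_iV_i$ with $|X|\le t$ and $|W_j(X)|\ge\delta^{|X|}m$ for all $j$. For $X\in\T$ we have $|U_i(X)|\ge\delta^tm-t\ge\delta^tm/2$, which determines $\eta$.

Suppose that $X\in\T$, $|X|<t$, $v\in V_i\setminus X$ and $X\cup\{v\}\notin\T$. Then $v$ has fewer than $\delta|W_j(X)|$ neighbours in $W_j(X)$ for some $j\ne i$. By regularity, there are at most $r\eps m$ such vertices $v$. Now draw the elements of a random $b$-set $Y\subseteq U_i(X)$ one by one. Each draw has at least $\delta^tm/2$ outcomes, so the probability of ever leaving $\T$ is at most $t\cdot r\eps m/(\delta^tm/2)=\beta$.
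\end{proof}

The second lemma removes most kinds of colour clashes by a random choice.

\begin{lemma}\label{lem:select}
Let $\psi$ be a proper edge-colouring of a graph $\Gamma$. Let $\B_1,\dots,\B_r$ each consist of $N>r^4h^3$ vertex sets, called \emph{blocks}, of size at most $h$, all $rN$ blocks being pairwise disjoint. Then there are $B_1\in\B_1,\dots,B_r\in\B_r$ such that any two edges of $\Gamma[B_1\cup\dots\cup B_r]$ with the same colour either both lie inside blocks (possibly different ones), or join the same two blocks.
\end{lemma}

\begin{proof}
Choose the $B_i$ uniformly and independently. If the conclusion fails, then for some $j$ there are a vertex $x$ and an edge $f$, both within $\bigcup_{i\ne j}B_i$, and a vertex $y\in B_j$ with $\psi(xy)=\psi(f)$. Fix $j$ and condition on the blocks $B_i$ with $i\ne j$. There are at most $(rh)^3$ pairs $(x,f)$. As $\psi$ is proper, each pair determines at most one vertex $y$, and $y$ lies in $B_j$ with probability at most $1/N$. So the probability of failure is at most $r(rh)^3/N<1$.
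\end{proof}

The third lemma supplies the colourings for $k=2$ and $k=3$. The idea of repeating colours on seed edges comes from~\cite[Sections~3 and~5]{small}, where it is carried out by hand for trees with at most three edges and for a pair of matchings. Our construction works for all forests. Its division of the palette into groups resembles the extremal examples for DP-colourings of multigraphs~\cite{BKP}.

\begin{lemma}\label{lem:forest}
Let $K$ be a complete $r$-partite graph with parts $V_1,\dots,V_r$, and let $q\ge1$. Let $L$ be a forest on $V(K)$ with $\Delta(L)\le3q$, each of whose edges lies inside a part. Then there are a proper edge-colouring of $K\cup L$ and a map $\kappa\colon E(L)\to[q]$ such that, whenever $e,f\in E(L)$ lie in different parts and $\kappa(e)=\kappa(f)$, the copy of $K_4$ on $e\cup f$ is not rainbow.
\end{lemma}

\begin{proof}
Colour $E(L)$ properly with the palette $[q]\times\mathbb Z_3$, and write $(\kappa(e),\chi(e))$ for the colour of $e$. Fix a bipartition of $L$. Put $\sigma(x,x'):=1$ if $x$ and $x'$ are on the same side of it, and $\sigma(x,x'):=-1$ otherwise. For $i<j$, define a graph $A_{ij}$ on $V_i\times V_j$ by joining $(x,x')$ to $(y,y')$ if
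\[
xy,\ x'y'\in E(L),\qquad\kappa(x'y')=\kappa(xy),\qquad\chi(x'y')=\chi(xy)+\sigma(x,x').
\]
This relation is symmetric, because $xy,x'y'\in E(L)$ implies $\sigma(y,y')=\sigma(x,x')$.

Fix $(x,x')$ and consider its neighbours $(y,y')$. The vertex $y$ determines the colour of $x'y'$, and hence determines $y'$. Likewise $y'$ determines $y$. So for any path $(x_0,x_0'),\dots,(x_m,x_m')$ in $A_{ij}$ with $m\ge1$, both $x_0\dots x_m$ and $x_0'\dots x_m'$ are non-backtracking walks in $L$. Since $L$ is a forest, $x_0\ne x_m$ and $x_0'\ne x_m'$. Thus each component of $A_{ij}$, read as a set of edges of $K$, is a matching. Giving each component of each $A_{ij}$ its own new colour yields a proper colouring of $K\cup L$.

Let $e=xy\subseteq V_i$ and $f\subseteq V_j$ be edges of $L$ with $i<j$ and $\kappa(e)=\kappa(f)$. If $\chi(e)=\chi(f)$, then $e$ and $f$ have the same colour. Otherwise $\chi(f)-\chi(e)=\pm1$. The ends of $f$ lie on different sides of the bipartition, so we may name them $x',y'$ with $\sigma(x,x')=\chi(f)-\chi(e)$. Then $(x,x')$ and $(y,y')$ are adjacent in $A_{ij}$, so $xx'$ and $yy'$ have the same colour.
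\end{proof}

\subsection{Random graphs}

The next three lemmas are proved in Appendix~\ref{sec:app}. The first two are standard. We write $\tw$ for treewidth.

\begin{lemma}\label{lem:copy}
Let $F$ be a fixed graph with at least one edge, and let $p=\omega(n^{-1/m(F)})$. Given any set of $\Omega(n^{v(F)})$ injections $V(F)\to[n]$, a.a.s.\ one of them embeds $F$ in $R$.
\end{lemma}

\begin{lemma}\label{lem:count}
Let $b\ge2$ and $p=\omega(n^{-2/b})$. Given any collection of at most $2^{O(n)}$ families of $b$-subsets of $[n]$, a.a.s.\ every family $\A$ in the collection has $(|\A|+o(n^b))p^{\binom b2}$ members that span cliques in $R$, with the error term uniform in $\A$.
\end{lemma}

\begin{lemma}\label{lem:sparse}
Fix $\tau\in\mathbb N$ and $\rho>0$, and let $p=o(n^{-1/\rho})$. Then a.a.s.\ every non-empty $H\subseteq R$ with $\tw(H)\le\tau$ satisfies $e(H)<\rho\,v(H)$.
\end{lemma}

We use two elementary properties of treewidth. Gluing two graphs along a vertex or an edge gives a graph whose treewidth is the larger of the two treewidths. Also, $\tw(H)\le\tw(H-Z)+|Z|$ for every $Z\subseteq V(H)$.

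\subsubsection*{Overview of the proofs}

For the $1$-statements we find many blocks in each $V_i$, with blocks in different parts completely joined in the seed. Lemma~\ref{lem:select} then leaves only clashes that involve two blocks. For $k=2$ the blocks are stars, and we avoid these clashes greedily. For $k\ge3$ the blocks are rainbow cliques, and we avoid the clashes while choosing the blocks.

For the $0$-statements with $k\in\{3,4\}$ and $s\ge2$, we grow unions of cliques one clique at a time, as in~\cite{small}. There, the extra factor $n^{-\eps}$ in $p$ keeps these unions of bounded size. We show instead that a smallest obstruction has bounded treewidth. Lemma~\ref{lem:sparse} then excludes obstructions of all sizes at once. (The grow sequences of~\cite{NPSS} play a similar role.)

\section{Rainbow copies of $K_{r+s}$}\label{sec:k2}

This section proves Theorem~\ref{thm:main} for $k=2$. The claimed threshold is the threshold for $R$ to contain the star $K_{1,3s-2}$.

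\subsection{$1$-statement}

Let $G\in\sG_{d,n}$ and $p=\omega(n^{-(3s-1)/(3s-2)})$. Put $h:=3s-1$ and $N:=r^4h^3+1$. Let $F$ be the disjoint union of $rN$ copies of $K_{1,3s-2}$, so that $m(F)=(3s-2)/(3s-1)$.

Apply Lemma~\ref{lem:typical} with $t=rNh=v(F)$ and $\beta=1/2$. Choose successively $Nh$-sets $Y_i\subseteq U_i(Y_1\cup\dots\cup Y_{i-1})$, keeping their union in $\T$. This gives $\Omega(n^t)$ sequences $(Y_1,\dots,Y_r)$ with $Y_i\subseteq V_i$ in which any two sets are completely joined in $G$. By Lemma~\ref{lem:copy}, a.a.s.\ for one such sequence every $R[Y_i]$ contains $N$ disjoint copies of $K_{1,3s-2}$.

Let $\psi$ be a proper colouring of $\Gamma$. Apply Lemma~\ref{lem:select} to the vertex sets of these stars, obtaining stars $B_1,\dots,B_r$ with centres $y_1,\dots,y_r$. For $j=1,\dots,s$ in turn, choose a leaf $z_j$ of $B_j$ such that, for all $i<j$,
\begin{equation}\label{eq:three}
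\psi(y_jz_j)\ne\psi(y_iz_i),\qquad\psi(z_iz_j)\ne\psi(y_iy_j),\qquad\psi(y_iz_j)\ne\psi(z_iy_j).
\end{equation}
Since $\psi$ is proper, each condition excludes at most one leaf. At most $3(s-1)$ of the $3s-2$ leaves are excluded, so the choice is possible.

The vertices $y_1,\dots,y_r,z_1,\dots,z_s$ span a copy of $K_{r+s}$. Two of its edges with the same colour would be disjoint, and by Lemma~\ref{lem:select} would both lie inside blocks or join the same two blocks. Every such pair is excluded by~\eqref{eq:three}. Hence this copy is rainbow.

\subsection{$0$-statement}

Let $G=T_r(n)$ and $p=o(n^{-(3s-1)/(3s-2)})$. The expected numbers of cycles and of copies of $K_{1,3s-2}$ in $R$ tend to $0$. So a.a.s.\ $L:=\bigcup_iR[V_i]$ is a forest with $\Delta(L)\le3(s-1)$. If $s=1$, then $\Gamma$ is $r$-partite and contains no $K_{r+1}$.

If $s\ge2$, colour $\Gamma=G\cup L$ by Lemma~\ref{lem:forest} with $q=s-1$. A copy of $K_{r+s}$ has at most two vertices in each part, so it contains $s$ edges of $L$ lying in distinct parts. Two of them have the same value of $\kappa$, so the copy is not rainbow.

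\section{A general $1$-statement}\label{sec:one}

Define
\[
p_2:=n^{-1},\qquad p_3:=n^{-2/3},\qquad p_b:=n^{-2/(b+1)}\quad\text{for }b\ge4.
\]
Note that $p_b\ge n^{-2/b}$ for all $b\ge2$.

\begin{proposition}\label{prop:one}
Let $r,b\ge2$, $d>\frac{r-2}{r-1}$, $G\in\sG_{d,n}$ and $p=\omega(p_b)$.
\begin{enumerate}
\item[\rm(i)] A.a.s.\ $\Gamma\rainbow K_{rb}$.
\item[\rm(ii)] Let $a\ge2$, let $F$ be a fixed graph with $F\rainbow K_a$, and suppose that also $p=\omega(n^{-1/m(F)})$. Then a.a.s.\ $\Gamma\rainbow K_{a+(r-1)b}$.
\end{enumerate}
\end{proposition}

The proposition rests on the following lemma. For $b\ge4$, it is a variant of the rainbow supersaturation result of~\cite{large}.

\begin{lemma}\label{lem:many}
For every $b\ge2$ there is $\xi\in(0,1)$ such that, for all fixed $\eta,D>0$ and all $p=\omega(p_b)$, the following holds a.a.s. For every $U\subseteq[n]$ with $|U|\ge\eta n$, every proper edge-colouring of $R$, and every set $S$ of at most $Dn$ pairs of vertices, $R[U]$ contains at least $\xi|U|^bp^{\binom b2}$ rainbow copies of $K_b$ with no edge in $S$.
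\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:one} using Lemma~\ref{lem:many}]
Put $h:=b$ in case~(i) and $h:=\max\{b,v(F)\}$ in case~(ii). Put $N:=r^4h^3+1$ and $t:=rNh$. Take $\xi$ from Lemma~\ref{lem:many}, and apply Lemma~\ref{lem:typical} with $t$ and $\beta=\xi/2$.

For $X\in\T$ with $|X|\le t-b$ and $i\in[r]$, let $\A_i(X)$ be the family of $b$-sets $Y\subseteq U_i(X)$ with $X\cup Y\notin\T$. There are polynomially many such families, they do not depend on $R$, and $|\A_i(X)|\le\frac\xi2|U_i(X)|^b$. By Lemma~\ref{lem:count}, a.a.s.\ fewer than $\xi|U_i(X)|^bp^{\binom b2}$ members of each $\A_i(X)$ span cliques in $R$. Together with Lemma~\ref{lem:many} for $D=t^2$, this shows that a.a.s.\ $R$ has the following property.
\begin{itemize}
\item[(P)] For all such $X$ and $i$, every proper colouring of $R$, and every set $S$ of at most $t^2n$ pairs, some $Y\subseteq U_i(X)$ with $X\cup Y\in\T$ spans in $R$ a rainbow $K_b$ with no edge in $S$.
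\end{itemize}
In case~(ii), at least half of the $Nv(F)$-subsets of $V_1=U_1(\emptyset)$ belong to $\T$. The disjoint union of $N$ copies of $F$ has maximum density $m(F)$. So, by Lemma~\ref{lem:copy}, a.a.s.\ some $X_0\subseteq V_1$ with $X_0\in\T$ is the vertex set of $N$ disjoint copies of $F$ in $R$.

Fix such an $R$ and a proper colouring $\psi$ of $\Gamma$. We build families $\B_1,\dots,\B_r$ of blocks, while maintaining a set $X\in\T$ that contains all blocks chosen so far. In case~(i), start with $X=\emptyset$ and no blocks. In case~(ii), start with $X=X_0$, and let $\B_1$ consist of the vertex sets of $N$ rainbow copies of $K_a$, one from each copy of $F$.

While some $\B_i$ has fewer than $N$ blocks, we have $|X|\le t-b$ and proceed as follows. Let $S$ be the set of pairs $uv\subseteq U_i(X)$ for which at least one of the following holds:
\begin{itemize}
\item $uv$ is an edge of $\Gamma$ whose colour appears on $\Gamma[X]$;
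\item there are $x,x'\in X$ such that $xu$ and $x'v$ are edges of $\Gamma$ of the same colour.
\end{itemize}
As $\psi$ is proper, every vertex lies in at most $\binom t2+t^2\le2t^2$ pairs of $S$, so $|S|\le t^2n$. Take $Y$ from~(P), add it to $\B_i$, and replace $X$ by $X\cup Y$.

Consider blocks $B$ and $Y$ from different families, with $Y$ chosen later. Each spans a rainbow clique, and they are completely joined by the definition of $U_i(X)$. No pair inside $Y$ belongs to the set $S$ used to choose $Y$. Hence $\Gamma[B]$ and $\Gamma[Y]$ share no colour, and the edges between $B$ and $Y$ have distinct colours. The blocks $B_1,\dots,B_r$ given by Lemma~\ref{lem:select} therefore span a rainbow clique, and it has the required order.
\end{proof}

For Lemma~\ref{lem:many} we need the K{\L}R theorem of Conlon, Gowers, Samotij and Schacht, which we state for cliques.

\begin{theorem}[{\cite[Theorem~1.6(i)]{CGSS}}]\label{thm:KLR}
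For every $b\ge3$ and $\alpha>0$ there are $\eps,\xi'>0$ such that for every $\eta'>0$ there is $C$ for which the following holds a.a.s.\ when $p\ge Cn^{-2/(b+1)}$. Let $U_1,\dots,U_b$ be disjoint sets of size $u\ge\eta'n$. Let $R'\subseteq R$ be such that each pair $(U_i,U_j)$ is $(\eps,p)$-regular in $R'$ and spans exactly $m\ge\alpha pu^2$ edges of $R'$. Then $R'$ has at least $\xi'(m/u^2)^{\binom b2}u^b$ copies of $K_b$ with one vertex in each $U_i$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Suppose first that $b\in\{2,3\}$, so that every properly coloured $K_b$ is rainbow. By Lemma~\ref{lem:count}, a.a.s.\ every $U$ with $|U|\ge\eta n$ spans $(1/b!+o(1))|U|^bp^{\binom b2}$ copies of $K_b$. It suffices to show that only $o(n^bp^{\binom b2})$ copies have an edge in $S$. For $b=2$ this holds because $n=o(n^2p)$. For $b=3$, let $g(e)$ be the number of triangles of $R$ containing the pair $e$. Then
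\[
\mathbb E\sum_eg(e)^2=O(n^3p^3+n^4p^5)=o(n^5p^6).
\]
By Markov's inequality, a.a.s.\ $\sum_eg(e)^2=o(n^5p^6)$. By the Cauchy--Schwarz inequality, every $S$ then satisfies $\sum_{e\in S}g(e)\le(Dn\sum_eg(e)^2)^{1/2}=o(n^3p^3)$.

Now let $b\ge4$ and $\theta:=1/\binom b2$. A.a.s.\ $R$ satisfies Theorem~\ref{thm:KLR} with $\alpha=\theta/2$ and $\eta'=\eta/(2b)$, and $\Delta(R)\le2np$. By Lemma~\ref{lem:count} applied to edges, a.a.s.\ also $e_R(A,B)=p|A||B|+o(pn^2)$ for all disjoint $A,B\subseteq[n]$. Fix such an $R$, together with $U$, $S$ and a proper colouring.

Following the approach of~\cite{KKM}, label each colour with a pair $ij\in\binom{[b]}2$, uniformly and independently. Let $R_{ij}$ consist of the edges whose colour has label $ij$. Let $M_{ij}$ be the adjacency matrix of $R_{ij}$ minus $\theta$ times that of $R$. Its entries have mean $0$ and absolute value at most $1$, and entries belonging to different colours are independent.

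It follows that $\mathbb E\operatorname{tr}M_{ij}^4$ is at most the number of closed walks of length $4$ in $R$ on which no colour occurs exactly once. The colours along such a walk follow one of the patterns $ccc'c'$, $cc'c'c$, $cc'cc'$, possibly with $c=c'$. Since the colouring is proper, each pattern accounts for at most $n\Delta(R)^2$ walks. So there is a labelling for which all the operator norms satisfy
\[
\|M_{ij}\|\le(\operatorname{tr}M_{ij}^4)^{1/4}=O\big((n^3p^2)^{1/4}\big)=o(np),
\]
where we used $np^2\to\infty$. Fix this labelling. For all disjoint $A$ and $B$,
\[
e_{R_{ij}}(A,B)=\theta\,e_R(A,B)+\mathbf 1_A^{\top}M_{ij}\mathbf 1_B=\theta p|A||B|+o(pn^2).
\]

Take disjoint sets $U_1,\dots,U_b\subseteq U$ of size $u=\lfloor|U|/b\rfloor$. Between $U_i$ and $U_j$ keep only the edges of $R_{ij}$ that are not in $S$. Delete $o(pn^2)$ further edges so that all pairs have the same number $m=(\theta+o(1))pu^2$ of edges. By the last display, all pairs are $(\eps,p)$-regular. Theorem~\ref{thm:KLR} now gives at least $\xi'(\theta/2)^{\binom b2}(2b)^{-b}|U|^bp^{\binom b2}$ copies of $K_b$ with one vertex in each $U_i$. The edges of such a copy have distinct labels, and hence distinct colours. Finally, $\xi'$ depends only on $b$.
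\end{proof}

\section{Rainbow copies of $K_{2r+s}$}\label{sec:k3}

This section proves Theorem~\ref{thm:main} for $k=3$.

\subsection{$1$-statement}

For $s=1$ and $p=\omega(n^{-1})$, apply Proposition~\ref{prop:one}(ii) with $F=K_3$, $a=3$ and $b=2$. For $s\ge2$ and $p=\omega(n^{-2/3})$, apply Proposition~\ref{prop:one}(i) with $b=3$, noting that $2r+s\le3r$.

\subsection{$0$-statement}

Let $G=T_r(n)$. If $p=o(n^{-1})$, then a.a.s.\ $R$ has no triangle, so $\Gamma$ has no $K_{2r+1}$. For $s\ge2$ we use the following lemma, which takes the place of the four matchings in~\cite[Section~5]{small}.

\begin{lemma}\label{lem:triangles}
Suppose that every non-empty subgraph $H$ of a graph $R$ with $\tw(H)\le11$ satisfies $2e(H)<3v(H)$. Then $R$ contains a forest of maximum degree at most $3$ that includes an edge of every triangle of $R$.
\end{lemma}

Let $p=o(n^{-2/3})$. By Lemma~\ref{lem:sparse}, a.a.s.\ $R$ satisfies the hypothesis of Lemma~\ref{lem:triangles}; in particular, $R$ is $K_4$-free. Let $L$ consist of those edges of the resulting forest that lie inside parts. Colour $G\cup L$ by Lemma~\ref{lem:forest} with $q=1$, and complete the colouring to $\Gamma$. A copy of $K_{2r+s}$ with $s\ge2$ has at most three vertices in each part, so it contains triangles in two different parts. Both triangles contain an edge of $L$, so the copy is not rainbow.

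\begin{proof}[Proof of Lemma~\ref{lem:triangles}]
It suffices to treat one connected component $H$ of the union of all triangles of $R$. Build $H$ through a sequence $H_0\subset H_1\subset\dots\subset H$. Here $H_0$ is a triangle, and $H_i$ is obtained by adding a triangle $Q_i$ that meets $V(H_{i-1})$ but is not a subgraph of $H_{i-1}$. Put $w:=3v-2e$, so that $w(H_0)=3$. There are three kinds of steps.
\begin{itemize}
\item A \emph{standard} step adds two vertices and three edges. It changes neither $w$ nor the treewidth.
\item A step that adds one vertex adds two or three edges, and decreases $w$ by $1$ or $3$, respectively.
\item A step that adds no vertex and $j\ge1$ edges decreases $w$ by $2j$.
\end{itemize}
Any step increases the treewidth by at most $3$, since $H_i-V(Q_i)\subseteq H_{i-1}$.

Suppose that $w(H_i)\le0$ for some $i$, and take the least such $i$. At most three of the first $i$ steps are non-standard, so $\tw(H_i)\le2+9=11$, contrary to the hypothesis. Hence $w$ decreases by at most $2$ in total, and one of the following holds.
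\begin{enumerate}
\item[(a)] There are at most two non-standard steps, each adding one vertex and two edges.
\item[(b)] There is exactly one non-standard step, and it adds a single edge.
\end{enumerate}

Select one edge of $H_0$. At a standard step, select the edge joining the two new vertices. At a non-standard step, select any new edge. In a step that adds vertices, $Q_i$ is the only new triangle. In the non-standard step of~(b), all new triangles contain the new edge. So every triangle of $H$ contains a selected edge.

The edges selected in $H_0$ and at standard steps form a matching, and at most two other edges are selected. So the maximum degree is at most $3$. In case~(a), each selected edge has an end that is new at the time of selection, so no cycle is formed. In case~(b), we have a matching plus one edge, which is also acyclic.
\end{proof}

\section{Rainbow copies of $K_{3r+s}$}\label{sec:k4}

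This section proves Theorem~\ref{thm:main} for $k=4$.

\subsection{$1$-statement}

For $s=1$ we use a graph from~\cite{KMPS}. Let $F$ be the join of a triangle $xyz$ and an independent set of size four. Then $m(F)=15/7$. Also $F\rainbow K_4$: the clique $\{x,y,z,v\}$ fails to be rainbow only if $vx$, $vy$ or $vz$ repeats the colour of the opposite edge of the triangle, and each of these three events occurs for at most one $v$. For $p=\omega(n^{-7/15})$, apply Proposition~\ref{prop:one}(ii) with this $F$, $a=4$ and $b=3$.

For $s\ge2$ and $p=\omega(n^{-2/5})$, apply Proposition~\ref{prop:one}(i) with $b=4$.

\subsection{$0$-statement}

Let $G=T_r(n)$. If $p=o(n^{-7/15})$, then by Theorem~\ref{thm:KMPS} a.a.s.\ $R$ has a proper colouring with no rainbow $K_4$. Complete it to $\Gamma$. Every $K_{3r+1}$ has four vertices in one part, so none is rainbow.

For $s\ge2$ we need the following statement, which is proved in~\cite{small} for $p=n^{-2/5-\eps}$.

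\begin{proposition}\label{prop:red}
If $p=o(n^{-2/5})$, then a.a.s.\ $R$ has a proper edge-colouring in which every rainbow $K_4$ has a red edge.
\end{proposition}

Complete such a colouring to $\Gamma$, and suppose that $Q$ is a rainbow copy of $K_{3r+s}$ with $s\ge2$. Then $Q$ has five vertices in one part, or four vertices in each of two parts. It has at most one red edge. In either case $Q$ contains a copy of $K_4$ that lies inside a part and has no red edge. This is a rainbow $K_4$ of $R$, a contradiction.

It remains to prove Proposition~\ref{prop:red}. Following~\cite{small}, call $H$ \emph{$K_4$-tiled} if it is a union of copies of $K_4$, and any two of its copies of $K_4$ are linked by a sequence of copies in which consecutive ones share an edge. For any graph $H$, put
\[
\phi(H):=8-5v(H)+2e(H).
\]
We use the following deterministic result, which is Lemma~7.3 in the arXiv version of~\cite{small}.

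\begin{lemma}[\cite{small}]\label{lem:phi}
Let $H$ be $K_4$-tiled with $0\le\phi(H)\le7$. Then $H$ has a proper edge-colouring with the following property.
\begin{enumerate}
\item[\rm(i)] If $\phi(H)\le2$, no copy of $K_4$ is rainbow.
\item[\rm(ii)] If $3\le\phi(H)\le5$, some triangle of $H$ is contained in all rainbow copies of $K_4$.
\item[\rm(iii)] If $6\le\phi(H)\le7$, some matching in $H$ of size at most $3$ includes an edge of every rainbow copy of $K_4$.
\end{enumerate}
\end{lemma}

Let $p=o(n^{-2/5})$. By Lemma~\ref{lem:sparse} with $\rho=5/2$, a.a.s.
\begin{equation}\label{eq:star}
\phi(J)\le7\quad\text{for every non-empty }J\subseteq R\text{ with }\tw(J)\le35.
\end{equation}
Fix such an $R$. The rest of the argument is deterministic.

Every $K_4$-tiled graph $H$ has a \emph{generating sequence} $H_0\subset H_1\subset\dots\subset H$, in which $H_0\cong K_4$, and $H_i$ is obtained by adding a copy of $K_4$ that shares an edge with $H_{i-1}$ but is not a subgraph of it. Each $H_i$ is $K_4$-tiled, and each step adds at most two vertices.

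\begin{claim}\label{clm:tiled}
Every $K_4$-tiled $H\subseteq R$ satisfies $0\le\phi(H)\le7$ and $\tw(H)\le31$.
\end{claim}

\begin{proof}
Take a generating sequence. We have $\phi(H_0)=0$ and $\tw(H_0)=3$. A step adding two vertices adds five edges, and changes neither $\phi$ nor the treewidth. Any other step adds one vertex and at least three edges, or no vertex and at least one edge. It increases $\phi$ by at least $1$ and the treewidth by at most $4$.

If $\phi(H_i)\ge8$ for some $i$, then the first such $H_i$ has treewidth at most $3+4\cdot8=35$, contradicting~\eqref{eq:star}. So $0\le\phi(H)\le7$ and $\tw(H)\le3+4\cdot7=31$.
\end{proof}

The maximal $K_4$-tiled subgraphs of $R$ are its \emph{$K_4$-components}. They are pairwise edge-disjoint, and each $K_4$ of $R$ lies in one of them. Call a $K_4$-component \emph{heavy} if $\phi\ge3$. A \emph{cluster} is a connected component of the union of all heavy $K_4$-components. List the heavy $K_4$-components of a cluster as $C_1,\dots,C_m$, so that $\phi(C_1)$ is largest and each $C_i$ with $i\ge2$ meets $J_{i-1}:=C_1\cup\dots\cup C_{i-1}$.

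\begin{claim}\label{clm:cluster}
For each $i\ge2$, the graph $C_i$ has exactly one vertex in common with $J_{i-1}$, and $\phi(C_i)\le5$.
\end{claim}

\begin{proof}
If $J$ and $C$ are edge-disjoint and share $c$ vertices, then
\begin{equation}\label{eq:glue}
\phi(J\cup C)=\phi(J)+\phi(C)+5c-8,\qquad\tw(J\cup C)\le\max\{\tw(J),\tw(C)\}+c.
\end{equation}
We use induction on $i$. The graph $J_{i-1}$ is obtained by gluing heavy components along single vertices. So $\tw(J_{i-1})\le31$ by Claim~\ref{clm:tiled}, and $\phi(J_{i-1})\ge\phi(C_1)\ge3$ by~\eqref{eq:glue}. Let $c$ be the number of vertices shared by $C_i$ and $J_{i-1}$.

If $c=2$, then $\phi(J_i)\ge3+3+2=8$ and $\tw(J_i)\le33$, contradicting~\eqref{eq:star}.

If $c\ge3$, let $C'$ be the first graph in a generating sequence of $C_i$ that shares at least three vertices with $J_{i-1}$. It shares at most four. By Claim~\ref{clm:tiled} and~\eqref{eq:glue}, $\phi(J_{i-1}\cup C')\ge3+0+7$ and $\tw(J_{i-1}\cup C')\le35$. This again contradicts~\eqref{eq:star}.

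Hence $c=1$ and $\tw(J_i)\le31$. Now~\eqref{eq:star} gives
\[
7\ge\phi(J_i)\ge\phi(C_1)+\phi(C_i)-3\ge2\phi(C_i)-3,
\]
so $\phi(C_i)\le5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
We finish as in~\cite{small}. By Claim~\ref{clm:tiled}, we may colour each $K_4$-component according to Lemma~\ref{lem:phi}. Use pairwise disjoint palettes, and complete the colouring to $R$ without using red. Rainbow copies of $K_4$ then occur only in heavy components.

In each cluster, select edges as follows. In $C_1$, select an edge of the triangle from Lemma~\ref{lem:phi}(ii), or the matching from Lemma~\ref{lem:phi}(iii), whichever applies. For $i\ge2$, Claim~\ref{clm:cluster} shows that Lemma~\ref{lem:phi}(ii) applies to $C_i$, and that its triangle has an edge with both ends outside $J_{i-1}$. Select that edge.

Distinct clusters are vertex-disjoint, so the selected edges form a matching. This matching includes an edge of every rainbow $K_4$. Recolour it red. The colouring remains proper. A copy of $K_4$ with no red edge has kept its colours, and so is not rainbow.
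\end{proof}

\section{Larger rainbow cliques}\label{sec:k5}

Let $k\ge5$. Since $\ell\le rk$, the $1$-statement is Proposition~\ref{prop:one}(i) with $b=k$.

The $0$-statement follows by the argument used in~\cite{large} for $r=2$. Let $G=T_r(n)$ and $p=o(n^{-2/(k+1)})$. By Theorem~\ref{thm:KMPS}, a.a.s.\ $R$ has a proper colouring with no rainbow $K_k$. Complete it to $\Gamma$. As $\ell>(k-1)r$, every copy of $K_\ell$ has $k$ vertices in one part, and so is not rainbow. This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Subgraphs of $\Gnp$}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:copy}]
Let $Z$ count the given injections that embed $F$ in $R$. Then $\mathbb EZ=\Theta(n^{v(F)}p^{e(F)})$. Grouping pairs of injections by the intersection of their images gives
\[
\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}=O\Big(\sum_{J\subseteq F,\ e(J)\ge1}n^{-v(J)}p^{-e(J)}\Big)=o(1).
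\]
The lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $Z_\A$ count the members of $\A$ that span cliques, and put $\mu:=n^bp^{\binom b2}$. Let $\bar\Delta$ be the expected number of ordered pairs of copies of $K_b$ in $R$, not necessarily distinct, that share an edge. For $2\le j\le b$ we have $n^{j-1}p^{\binom j2}=(np^{j/2})^{j-1}\to\infty$. Hence
\[
\bar\Delta=O\Big(\mu^2\sum_{j=2}^bn^{-j}p^{-\binom j2}\Big)=o(\mu^2/n).
\]
For fixed $\gamma>0$, Janson's inequality~\cite[Theorem~2.14]{JLR} gives
\[
\mathbb P[Z_\A<\mathbb EZ_\A-\gamma\mu]\le\exp\big(-\gamma^2\mu^2/(2\bar\Delta)\big)=e^{-\omega(n)}.
\]
So a.a.s.\ $Z_\A\ge\mathbb EZ_\A-\gamma\mu$ for all families in the collection and for their complements in $\binom{[n]}b$. By Chebyshev's inequality, a.a.s.\ the total number of copies of $K_b$ exceeds its mean by at most $\gamma\mu$. Subtracting the lower bound for the complement of $\A$ gives $Z_\A\le\mathbb EZ_\A+2\gamma\mu$. As $\gamma$ is arbitrary, the lemma follows.
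\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We use the known fact that there are at most $C^v$ isomorphism types of $v$-vertex graphs of treewidth at most $\tau$, for some $C=C(\tau)$. Here is a short proof.

Such a graph $H$ is a spanning subgraph of a connected chordal graph $H'$ with clique number at most $\tau+1$. Order the vertices so that the earlier $H'$-neighbours of each vertex but the first form a non-empty clique. Fix a proper vertex-colouring of $H'$ with $\tau+1$ colours. Define a rooted tree by letting the parent of $x$ be its latest earlier $H'$-neighbour.

An earlier $H'$-neighbour $u$ of $x$ is either the parent of $x$ or an earlier $H'$-neighbour of that parent. By iteration, $u$ is an ancestor of $x$ and is adjacent in $H'$ to every vertex between them in the tree. So $u$ is the nearest proper ancestor of $x$ that has the colour of $u$. Thus $H$ is determined, up to isomorphism, by the rooted tree, the colour of each vertex, and the set of colours of the earlier $H$-neighbours of each vertex. There are at most $4^v$ rooted trees on $v$ unlabelled vertices, so we may take $C=4(\tau+1)2^{\tau+1}$.

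The expected number of non-empty subgraphs $H\subseteq R$ with $\tw(H)\le\tau$ and $e(H)\ge\rho\,v(H)$ is therefore at most $\sum_{v\ge1}(Cnp^\rho)^v$. This is $o(1)$, since $np^\rho\to0$.
\end{proof}

\end{document}
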